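\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Zcal}{\mathcal Z}
\newcommand{\eR}{\mathbb R}
\newcommand{\Haa}{\mathbb H}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof that the uniqueness threshold of\\
hyperbolic Poisson-Voronoi percolation\\ stays bounded away from zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

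\begin{abstract}
Irlbeck and M\"uller~\cite{IM} recently proved that the uniqueness threshold $p_u(\lambda)$ of
Poisson-Voronoi percolation on the hyperbolic space $\Haa^d$, $d\geq 3$, has a positive lower bound
that does not depend on the intensity $\lambda$.
We give a short, self-contained proof of their theorem. It treats all intensities at once and
gives $p_u(\lambda)\geq 10^{-8d}$ for all $d\geq 2$ and $\lambda>0$.
The idea is to renormalise crossings of {\em Euclidean} annuli in the halfspace model.
\end{abstract}


\section{Introduction and statement of results.}

Let $\Zcal$ be a Poisson point process of constant intensity $\lambda>0$ on the hyperbolic space
$\Haa^d$. Its points are called {\em nuclei}. The {\em Voronoi cell} of a nucleus $w$ consists of
those $x\in\Haa^d$ for which $w$ is a nearest nucleus in the hyperbolic metric $\dist$.
In Poisson-Voronoi percolation every nucleus, together with its cell, is independently coloured black
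with probability $p$ and white otherwise. A curve is {\em black} if it is covered by black cells, and
the {\em clusters} are the path components of the union of the black cells.

In hyperbolic space many unbounded clusters can coexist, so one distinguishes between the critical
probability $p_c(\lambda)$, where unbounded clusters first appear, and the {\em uniqueness threshold}
$$ p_u(\lambda) := \inf\{ p : \Pee_{p,\lambda}(\text{exactly one cluster is unbounded})>0 \}. $$

How $p_u(\lambda)$ behaves at low intensity depends strongly on the ambient space. It tends to one as
$\lambda\searrow 0$ on $\Haa^2$, by work of Benjamini and Schramm~\cite{BS}. It tends to zero on a
class of symmetric spaces of higher rank and on products of hyperbolic spaces, by work of Greb\'{\i}k
and Recke~\cite{GR} and D'Achille et al.~\cite{DGKRW}. Greb\'{\i}k and Recke asked whether it also
tends to zero on $\Haa^d$ with $d\geq 3$. Irlbeck and M\"uller~\cite[Theorem 1]{IM} showed that it does
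not: in these dimensions $\inf_{\lambda>0}p_u(\lambda)>0$.
We give a new proof of their theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
For every $d\geq 2$ and every $\lambda>0$, Poisson-Voronoi percolation on $\Haa^d$ satisfies
$p_u(\lambda)\geq 10^{-8d}$.
\end{theorem}

\noindent
The proof uses only textbook facts about hyperbolic space and Poisson processes.
We have not tried to optimise the constant, but exponential decay in $d$ is unavoidable.
Indeed, according to a preprint of B\"uhler et al.~\cite{BDRS}, $p_u(\lambda)$ converges as
$\lambda\to\infty$ to the critical probability of Poisson-Voronoi percolation on $\eR^d$, which is
$O(2^{-d}\sqrt{d}\log d)$ by a result of Balister, Bollob\'as and Quas~\cite{BBQ}.

\vspace{1ex}

{\bf Related work.}
The only earlier proof that we know of is the one in~\cite{IM}. For $\lambda\leq 1$ it counts paths in
an auxiliary model with independent edges, building on Gracar, L\"uchtrath and M\"orters~\cite{GLM}.
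The count is then transferred to the Delaunay graph by means of ``reduced paths'' and estimates on
overlapping hyperbolic balls. A separate argument covers $\lambda>1$. None of these steps is needed
here. We do share with~\cite{IM} the use of the halfspace model, and the standard principle that
uniqueness forces connections between distant regions. The paper~\cite{IM} also contains a corollary on
the ideal Poisson-Voronoi tessellation, which we do not discuss.

The renormalisation scheme we use is due to Gou\'er\'e~\cite[Proposition 3.1 and Lemma 3.3]{G08}, who
devised it for the Euclidean Boolean model and later applied it to multiscale models~\cite{G09}.
Recursions over all small scales are also familiar from fractal percolation, see Chayes, Chayes and
Durrett~\cite{CCD}. Hansen and M\"uller~\cite{HM} studied hyperbolic Voronoi percolation at high
intensity through the Euclidean geometry of a Poincar\'e model. The volume estimate in
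Lemma~\ref{lem:grey} is an elementary version of the Bishop--Gromov argument.
Our main new ingredient is Proposition~\ref{prop:intrusion}, which makes Gou\'er\'e's scheme applicable
uniformly in $\lambda$.

\subsection{The structure of the paper.}

After a brief sketch of the argument, we collect the standard facts we need in
Section~\ref{sec:prelim}. Section~\ref{sec:setup} introduces local versions of the tessellation, and
Section~\ref{sec:intrusion} bounds the error made in passing to them.
Section~\ref{sec:crossings} contains the renormalisation, from which Theorem~\ref{thm:main} is deduced
in Section~\ref{sec:wrap}.

\subsection{Informal sketch of the proof and the intuition behind it.}

When $\lambda$ is small, a typical cell is huge and has very many neighbours, so that a plain Peierls
argument gives nothing uniform in $\lambda$. But when we draw the tessellation in the halfspace model,
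most neighbours of a cell look tiny and lie close to the boundary. The picture resembles a Euclidean
multiscale model with a bounded number of cells per scale and location. This suggests measuring
crossings with the Euclidean metric.

The key estimate makes this precise. Take any Euclidean ball centred in the halfspace. The probability
that it meets a black cell whose nucleus lies outside the concentric ball of three times the radius is
$O(p)$, with a constant that depends on neither the ball nor $\lambda$. The reason is that such a cell
comes with a large ball free of nuclei, and all points in the middle of that ball have a black nucleus
that is nearly a nearest one. For any given point this has probability $O(p)$.

A black crossing of a Euclidean annulus contains crossings of two smaller, well separated annuli. By the
key estimate, up to an error $O(p)$, these are decided by disjoint parts of the Poisson process. This
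leads to an inequality of the form $f_{n+1}\leq Cf_n^2+Cp$, where $f_n$ bounds the probability of a
crossing by at most $n$ cells. As $f_0=0$, every $f_n$ is small when $p$ is small. A unique unbounded
cluster, however, would have to cross every annulus that surrounds a piece of the boundary hyperplane.


\section{Notation and preliminaries.\label{sec:prelim}}

From now on $d\geq 2$, $\lambda>0$ and $p\in[0,1]$ are fixed, and $\Pee=\Pee_{p,\lambda}$.
The Euclidean norm is denoted by $\norm{\cdot}$.

\subsection{Hyperbolic $d$-space.}

We identify $\Haa^d$ with the halfspace $\eR^{d-1}\times(0,\infty)$ and put $o:=(0,\dots,0,1)$.
We will compare hyperbolic distances through the increasing function of the distance
\begin{equation}\label{eq:sigma}
\sigma(z,w) := \sinh\left(\frac{\dist(z,w)}{2}\right) = \frac{\norm{z-w}}{2\sqrt{z_dw_d}}.
\end{equation}
This identity and the following facts can be found in~\cite[Chapters 3 and 4]{Ratcliffe}.
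The dilations $z\mapsto tz$, $t>0$, are isometries.
The geodesic lines are the vertical halflines and the upper halves of the circles that meet
$\eR^{d-1}\times\{0\}$ orthogonally.
Every open hyperbolic ball $B(x,t)$ is also an open Euclidean ball contained in $\Haa^d$.
In geodesic polar coordinates $(t,\xi)\in(0,\infty)\times S^{d-1}$ around any point, the hyperbolic
volume $\mu$ is given by $\sinh^{d-1}(t)\,\dd t\,\dd\xi$. Substituting $s=\sinh(t/2)$ turns this into
\begin{equation}\label{eq:polar}
g(s)\,\dd s\,\dd\xi, \qquad\text{where}\quad g(s) := 2^d s^{d-1}(1+s^2)^{(d-2)/2}.
\end{equation}

For $a\in\Haa^d$ and $r>0$ we write
$$ D(a,r) := \{z\in\Haa^d : \norm{z-a}<r\}, \qquad \Dbar(a,r) := \{z\in\Haa^d : \norm{z-a}\leq r\}. $$
We stress that $r>a_d$ is allowed. By a {\em window} we mean either a set $D(a,r)$ or $\Haa^d$ itself.

\begin{lemma}\label{lem:convex}
A window contains the geodesic segment between any two of its points.
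\end{lemma}

\begin{proof}
Let $z,w\in D(a,r)$ be distinct. If the segment between them is vertical the claim is clear, so assume
that it is an arc of a circle $\Gamma$. The Euclidean ball $E:=\{x\in\eR^d:\norm{x-a}<r\}$ meets
$\Gamma$ in a connected set, and hence contains one of the two arcs of $\Gamma$ between $z$ and $w$.
One of these is the segment. The other contains the lower half of $\Gamma$, and in particular the mirror
image of the segment in $\eR^{d-1}\times\{0\}$. Since $a_d>0$, each point of $\Haa^d$ is closer to $a$
in the Euclidean metric than its mirror image is. So $E$ contains the segment in both cases.
\end{proof}

\subsection{Hyperbolic Poisson point processes.\label{sec:PPP}}

The process $\Zcal$ has intensity measure $\lambda\mu$, and $\Zcal_b$ denotes its set of black points.
The law of the coloured process is invariant under isometries. Almost surely $\Zcal$ is non-empty and
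locally finite, and we assume this throughout. It implies that a compact set meets only finitely many
cells. The Mecke formula~\cite[Theorem 4.1]{LP}, applied to the coloured process, states that for every
measurable $F\geq 0$
\begin{equation}\label{eq:mecke}
\Ee\sum_{w\in\Zcal_b} F(w,\Zcal\setminus\{w\}) = p\lambda\int_{\Haa^d}\Ee F(w,\Zcal)\,\mu(\dd w).
\end{equation}

We also need the usual zero-one law: an isometry invariant event has probability $0$ or $1$.
To see this, restrict the coloured process to each layer $\{2^j\leq z_d<2^{j+1}\}$, $j\in\mathbb Z$, and
rescale by $2^{-j}$. This gives an i.i.d.~sequence on which the isometry $z\mapsto 2z$ acts as the
shift, and i.i.d.~sequences are ergodic.


\section{Proofs.}

\subsection{Setup.\label{sec:setup}}

To create independence, we will ignore all nuclei outside some window $U$.
The {\em $U$-cell} of a nucleus $w\in\Zcal\cap U$ is
$$ C_U(w) := \{x\in\Haa^d : \sigma(x,w)\leq\sigma(x,v)\text{ for all }v\in\Zcal\cap U\}. $$
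For $U=\Haa^d$ this is the ordinary Voronoi cell. Shrinking the window can only enlarge the cells of the
remaining nuclei:
\begin{equation}\label{eq:mono}
C_U(w)\subseteq C_{U'}(w) \qquad\text{whenever $U'\subseteq U$ and $w\in\Zcal\cap U'$.}
\end{equation}
So when we shrink the window, a point can only cease to be black if it lies in the cell of a black
nucleus that we discard. For a window $U\supseteq D(a,6r)$ we therefore define the {\em intrusion} event
$$ I_U(a,r) := \left\{ \text{$C_U(w)$ meets $\Dbar(a,2r)$ for some
$w\in(\Zcal_b\cap U)\setminus D(a,6r)$} \right\}. $$

\subsection{Upper bounding the probability of an intrusion.\label{sec:intrusion}}

In this section we prove the key estimate. Note that $\lambda$ does not appear in it.

\begin{proposition}\label{prop:intrusion}
For all $a\in\Haa^d$, all $r>0$ and all windows $U\supseteq D(a,6r)$, we have
$$ \Pee(I_U(a,r))\leq 245^d\, p. $$
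\end{proposition}

We start with an estimate for a single point. Let us call $x\in U$ {\em $U$-grey} if there is a
$w\in\Zcal_b\cap U$ such that $\sigma(x,w)\leq 7\sigma(x,v)$ for all $v\in\Zcal\cap U$.

\begin{lemma}\label{lem:grey}
For every window $U$ and every $x\in U$, we have $\Pee(x\text{ is $U$-grey})\leq 49^d\,p$.
\end{lemma}

\begin{proof}
Let $\theta(s)$ be the surface measure of the set of directions $\xi\in S^{d-1}$ at $x$ for which the
point $v$ in direction $\xi$ with $\sigma(x,v)=s$ belongs to $U$. By~\eqref{eq:polar},
$$ m(s) := \mu\left(\{v\in U:\sigma(x,v)<s\}\right) = \int_0^s\theta(u)g(u)\,\dd u. $$
The function $\theta$ is non-increasing by Lemma~\ref{lem:convex}, and $g(7u)\leq 7^{2d-3}g(u)$. Hence
$$ m(7s) = 7\int_0^s\theta(7u)g(7u)\,\dd u \leq 49^d\, m(s). $$
A black nucleus $w\in U$ makes $x$ grey precisely when no other nucleus lies in the set
$\{v\in U:\sigma(x,v)<\sigma(x,w)/7\}$. So~\eqref{eq:mecke} gives
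$$ \Pee(x\text{ is $U$-grey})
\leq p\lambda\int_U e^{-\lambda m(\sigma(x,w)/7)}\,\mu(\dd w)
\leq p\lambda\int_0^\infty e^{-\lambda m(s)/49^d}\,m'(s)\,\dd s
\leq 49^d\,p, $$
as claimed.
\end{proof}

\begin{proofof}{Proposition~\ref{prop:intrusion}}
We claim that if $I_U(a,r)$ occurs, then $D(a,5r)$ contains a Euclidean ball of radius $r$ all of whose
points are $U$-grey.

Choose $w\in(\Zcal_b\cap U)\setminus D(a,6r)$ and $z\in C_U(w)\cap\Dbar(a,2r)$, so that
$\norm{z-w}\geq 4r$. The hyperbolic ball $B:=B(z,\dist(z,w))$ contains no point of $\Zcal\cap U$. It is
a Euclidean ball that contains $z$ and has $w$ on its boundary, so its Euclidean radius is at least
$2r$. Shrinking $B$ by a Euclidean homothety centred at $z$, we obtain an open Euclidean ball $B'$ of
radius exactly $2r$ with $z\in B'\subseteq B\subseteq\Haa^d$.

Let $x$ be any point of the open Euclidean ball of radius $r$ concentric with $B'$. Then
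$\norm{x-z}<3r$, so $x\in D(a,5r)\subseteq U$. Every $v\in\Zcal\cap U$ lies outside $B'$, so
$\norm{x-v}\geq r$. It follows that
$$ \norm{x-w}\leq\norm{z-w}+3r\leq\tfrac74\norm{z-w}, \qquad
   \norm{z-v}\leq\norm{x-v}+3r\leq 4\norm{x-v}. $$
Combining these bounds with $\sigma(z,w)\leq\sigma(z,v)$ and~\eqref{eq:sigma}, we find
$$ \frac{\norm{x-w}}{\sqrt{w_d}} \leq \frac74\cdot\frac{\norm{z-w}}{\sqrt{w_d}}
\leq \frac74\cdot\frac{\norm{z-v}}{\sqrt{v_d}} \leq 7\cdot\frac{\norm{x-v}}{\sqrt{v_d}}. $$
That is, $\sigma(x,w)\leq 7\sigma(x,v)$ for all $v\in\Zcal\cap U$. This proves the claim.

Now let $G$ be the {\em Lebesgue} measure of the set of $U$-grey points in $D(a,5r)$, and let $\kappa$
be the Lebesgue measure of the Euclidean unit ball. Lemma~\ref{lem:grey} and Fubini's theorem give
$\Ee G\leq\kappa(5r)^d\cdot 49^d\,p$. By the claim and Markov's inequality,
$\Pee(I_U(a,r))\leq\Pee(G\geq\kappa r^d)\leq 245^d\,p$.
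\end{proofof}

\subsection{Crossings of Euclidean annuli.\label{sec:crossings}}

An {\em $(a,r)$-crossing} is a continuous curve $\gamma:[0,1]\to\Haa^d$ that starts in $\Dbar(a,r)$ and
ends outside $D(a,2r)$. Our next aim is the following bound.

\begin{proposition}\label{prop:crossing}
If $p\leq 10^{-8d}$ then, for all $a\in\Haa^d$ and all $r>0$,
$$ \Pee(\text{there is a black $(a,r)$-crossing})\leq 1/2. $$
\end{proposition}

For $n\geq 0$, let $X_n(a,r)$ be the event that some $(a,r)$-crossing is covered by the $D(a,6r)$-cells
of at most $n$ nuclei from $\Zcal_b\cap D(a,6r)$. This event is determined by the coloured process inside
$D(a,6r)$. Clearly $\emptyset=X_0(a,r)\subseteq X_1(a,r)\subseteq\cdots$.

\begin{lemma}\label{lem:local}
Let $U\supseteq D(a,6r)$ be a window. Suppose that $I_U(a,r)$ does not occur, and that some
$(a,r)$-crossing is covered by the $U$-cells of a finite set $W\subseteq\Zcal_b\cap U$.
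Then $k:=|W\cap D(a,6r)|$ is at least one, and $X_k(a,r)$ occurs.
\end{lemma}

\begin{proof}
Stopping the curve when it first leaves $D(a,2r)$ gives an $(a,r)$-crossing inside $\Dbar(a,2r)$.
As there is no intrusion, this crossing is covered by the $U$-cells of $W\cap D(a,6r)$, so $k\geq 1$.
By~\eqref{eq:mono} it is also covered by the $D(a,6r)$-cells of these $k$ nuclei.
\end{proof}

\begin{proofof}{Proposition~\ref{prop:crossing}}
We set
$$ M:=49^d, \qquad \eta:=245^d\,p, \qquad f_n:=\sup_{a\in\Haa^d,\ r>0}\Pee(X_n(a,r)). $$
Since $8\leq 3^d$ and $3\cdot 49^3\cdot 245<10^8$, our assumption on $p$ implies $\eta\leq 1/(8M^3)$.
We will show that for all $n\geq 0$
\begin{equation}\label{eq:rec}
f_{n+1}\leq M^2f_n^2+2M\eta.
\end{equation}

Fix $a$ and $r$, and put $U:=D(a,6r)$ and $s:=r/12$. For $i=1,2$, let
$S_i:=\{z\in\Haa^d:\norm{z-a}=ir\}$, and let $N_i$ be a maximal subset of $S_i$ whose points have
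pairwise Euclidean distance at least $s$. By maximality, every point of $S_i$ is within Euclidean
distance $s$ of a point of $N_i$. The open Euclidean balls of radius $s/2$ around the points of $N_i$ are
disjoint and lie in a ball of radius $2r+s/2=49s/2$, so $|N_i|\leq M$.
If $b_1\in N_1$ and $b_2\in N_2$ then $\norm{b_1-b_2}\geq r=12s$, and so the windows $D(b_1,6s)$ and
$D(b_2,6s)$ are disjoint. Both are contained in $U$.

Suppose that $X_{n+1}(a,r)$ occurs, and that none of the events $I_U(b,s)$ with $b\in N_1\cup N_2$ does.
Let $\gamma$ be an $(a,r)$-crossing covered by the $U$-cells of a set $W\subseteq\Zcal_b\cap U$ with
$|W|\leq n+1$. For $i=1,2$ the curve $\gamma$ passes through some $z_i\in S_i$, and we pick
$b_i\in N_i$ with $\norm{z_i-b_i}\leq s$. As $\norm{z_{3-i}-b_i}\geq r>2s$, the part of $\gamma$ between
$z_1$ and $z_2$, traversed starting from $z_i$, is a $(b_i,s)$-crossing. By Lemma~\ref{lem:local} the
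event $X_{k_i}(b_i,s)$ occurs, where $k_i:=|W\cap D(b_i,6s)|\geq 1$. Since the two windows are disjoint
we have $k_1+k_2\leq n+1$, and therefore $k_1,k_2\leq n$. We have shown that
$$ X_{n+1}(a,r)\ \subseteq
\bigcup_{b_1\in N_1,\ b_2\in N_2}\big(X_n(b_1,s)\cap X_n(b_2,s)\big)
\ \cup \bigcup_{b\in N_1\cup N_2} I_U(b,s). $$
The events $X_n(b_1,s)$ and $X_n(b_2,s)$ are determined by disjoint windows, so they are independent.
Each $I_U(b,s)$ has probability at most $\eta$ by Proposition~\ref{prop:intrusion}.
The union bound now gives~\eqref{eq:rec}.

We have $f_0=0$, and if $f_n\leq 1/(2M^2)$ then~\eqref{eq:rec} yields
$f_{n+1}\leq 1/(4M^2)+1/(4M^2)$. So $f_n\leq 1/(2M^2)$ for all $n$.

Finally, a black $(a,r)$-crossing is compact, and hence is covered by finitely many black cells.
By Lemma~\ref{lem:local} with $U=\Haa^d$, if there is such a crossing then $I_{\Haa^d}(a,r)$ occurs or
one of the nested events $X_n(a,r)$ does. The probability of this is at most
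$\eta+\sup_n f_n\leq 1/(8M^3)+1/(2M^2)\leq 1/2$.
\end{proofof}

\subsection{Wrapping up the proof of Theorem~\ref{thm:main}.\label{sec:wrap}}

\begin{proofof}{Theorem~\ref{thm:main}}
Let $p\leq 10^{-8d}$, and suppose that with positive probability exactly one cluster is unbounded. By the
zero-one law of Section~\ref{sec:PPP}, this then holds almost surely. Hence we can fix $T$ so large that
$B:=B(o,T)$ meets the unbounded cluster with probability greater than $3/4$. Dilations are isometries,
so the same is true of $tB=\{tz:z\in B\}$ for every $t>0$.

The Euclidean norm is bounded away from $0$ and $\infty$ on $B$. So we can choose $t_1$ small and $t_2$
large such that $\norm{z}\leq 1$ on $t_1B$ and $\norm{z}\geq 5$ on $t_2B$. Then
$t_1B\subseteq\Dbar(o,2)$ and $t_2B\cap D(o,4)=\emptyset$. With probability greater than $1/2$ the unique
unbounded cluster meets both $t_1B$ and $t_2B$, and in that case it contains a black $(o,2)$-crossing.
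This contradicts Proposition~\ref{prop:crossing}.

Thus, for every $p\leq 10^{-8d}$, the probability that exactly one cluster is unbounded is zero.
It follows that $p_u(\lambda)\geq 10^{-8d}$.
\end{proofof}


\end{document}
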